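# Following the Predictions Is Not Optimal: Tight Bounds for Online Spanning Trees and Matroid Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online minimum spanning tree problem with weight predictions, following the predictions gives competitive ratio 1+2ε, where ε is the normalized error. Berg, Boyar, Favrholdt and Larsen proved that no deterministic algorithm does better, and asked for the random-order ratio of their greedy variant. We prove that this ratio is exactly 1+ε.

We then show that randomization breaks the deterministic barrier in adversarial order. Given one number describing the size of the errors, the optimal ratio is 1+ε. If every weight is known within a factor μ, the optimal ratio is exactly (μ−1)/ln μ, compared with μ for deterministic algorithms. With no information about the errors, we achieve 1+3ε/2 and prove a lower bound of 1+5ε/4. All algorithms run in polynomial time and work for every matroid. Our analysis also improves the dependence on prediction error in the matroid secretary problem.

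## 1. Introduction

### The problem

We are given a matroid M of rank r ≥ 1 on a set E, and a predicted weight p_e for each element. The true weights w_e are revealed one element at a time. Each element must be accepted or rejected on arrival, and the accepted elements must form a basis. Let ALG be their total weight, and let OPT be the minimum weight of a basis. For spanning trees of an n-vertex graph, r = n−1, and this is the problem of Berg et al. [1].

In *adversarial order*, the weights and the order are fixed before the algorithm flips its coins. In *random order*, the weights are fixed and the order is uniformly random.

As in [1], the error η is the sum of the r largest values of |w_e−p_e|, and ε = η/OPT. Let τ\* be the r-th largest of these values. An algorithm has **slope c** if

$$\mathbb E[\mathrm{ALG}]\le \mathrm{OPT}+c\,\eta$$

on every instance. For positive weights, this means that its ratio is at most 1+cε.

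### Previous results

Follow-the-Predictions (FtP) accepts a basis T₀ of minimum predicted weight. Berg et al. [1] proved the following for graphs.

- FtP has slope 2.
- In adversarial order, no deterministic algorithm has a smaller slope. Their proof applies even when τ\* is known.
- A greedy variant, GFtP, has random-order slope between 1 and 1+ln 2 ≈ 1.69.

They asked for the exact value for GFtP. They also suggested that rejecting some edges of the predicted tree might give a further improvement. We know of no later improvement of these bounds and of no bounds for randomized algorithms.

The maximization version in random order is the secretary problem with predictions. There weights are positive and the error is ρ = max_e |1−p_e/w_e|. The algorithms of [3, 4] for a single choice have ratio max{constant, (1−ρ)/(1+ρ)}, whose second term is the guarantee of FtP. Using the resolution of the matroid secretary conjecture [5, 6], Beyhaghi, He and Musco [2] obtained the following ratio for every matroid:

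$$\max\left\{\frac1{2(\mathrm e+1)},\ \frac{1-\rho}{1+\rho}\right\}.\tag{1}$$

For a single choice among values in one common interval, see also [8, 9].

### New results

The upper bounds below hold for all matroids. The lower bounds for minimization hold for simple graphs with positive weights.

Our first result uses a smaller error measure. Let O be a basis of minimum true weight, and write x⁺ = max{x,0}. The **local error** η° is the sum of the r largest among the 2r numbers

$$(w_e-p_e)^+\ \ (e\in T_0),\qquad (p_e-w_e)^+\ \ (e\in O).$$

It ignores every element outside T₀ ∪ O. Each element contributes at most one nonzero number, so η° ≤ η. FtP loses at most the sum of all 2r numbers. In random order, GFtP pays only for the larger half.

**Theorem 1 (random order).** In random order, GFtP satisfies 𝔼[ALG] ≤ OPT + η°. In particular, its random-order ratio is exactly 1+ε.

Conversely, suppose that a randomized algorithm guarantees 𝔼[ALG] ≤ OPT + cη°. Then c ≥ 1 in random order, and c ≥ 2 in adversarial order.

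**Theorem 2 (adversarial order, known accuracy).**

(a) For every τ ≥ 0 there is a randomized algorithm with

$$\mathbb E[\mathrm{ALG}]\le \mathrm{OPT}+r\tau+\sum_{e\in E}(|w_e-p_e|-\tau)^+ .$$

For τ = τ\*, the right side equals OPT + η. No algorithm that is given τ\* has slope below 1.

(b) Suppose it is known that 0 < p_e ≤ w_e ≤ μp_e for all e, where μ > 1. The optimal randomized competitive ratio is exactly (μ−1)/ln μ. The optimal deterministic ratio is μ.

(c) Under the same assumption, the optimal randomized guarantee for a maximum-weight basis is exactly a (1−1/μ)/ln μ fraction of the optimum.

**Theorem 3 (adversarial order, unknown accuracy).** There is a randomized algorithm with slope 3/2 that uses no information about the errors. No such algorithm has slope below 5/4.

Thus, in the original model of [1], randomization strictly helps, and random order helps strictly more. The algorithms of Theorems 2 and 3 gain by rejecting elements of the predicted basis, as [1] suggested.

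**Theorem 4 (matroid secretary with predictions).** For maximization in random order, GFtP obtains in expectation at least a 1−ρ fraction of the optimum, without knowing ρ. For every δ ∈ (0,1), there is an algorithm with ratio at least

$$\max\left\{\frac{\delta}{2(\mathrm e+1)},\ 1-(1+\delta)\rho\right\}.$$

Compared with (1), this reduces the first-order loss from 2ρ to almost ρ, at the price of a smaller robustness constant.

### Methods and credit

Theorems 1, 3 and 4 use potentials built from the optimum of the remaining matroid under shifted and clipped true weights. Theorem 2 rests on the fact that a minimum basis for suitably *rounded* true weights can be found online with no loss.

Randomly shifted rounding is a standard tool, used for other online matroid problems in [10, 11]. Martingales are classical hard instances for stopping problems [8]. The graphs in our lower bounds are adapted from [1].

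## 2. Thresholds

At any moment, let A be the accepted set. The *remaining matroid* N is obtained from M by contracting A and deleting the rejected elements. Its elements are those that have not yet arrived. An algorithm outputs a basis provided that it never accepts a loop of N and never rejects a coloop of N.

For a real weight vector x, write x(S) = Σ_{e∈S} x_e, and let opt(N,x) be the minimum x-weight of a basis of N. The **threshold** of an element e of N is

$$\theta_x(e)=\inf\{\lambda:\ e\text{ is spanned in }N\text{ by }\{f\ne e: x_f\le\lambda\}\}.$$

It is −∞ for a loop and +∞ for a coloop. In a graph, it is the smallest bottleneck weight of a path that joins the ends of e and avoids e. It can be computed by the greedy algorithm. We use the following standard facts.

**Lemma 5.**

1. Contracting a non-loop e lowers opt(N,x) by min{x_e, θ_x(e)}. Deleting a non-coloop e raises it by (θ_x(e)−x_e)⁺.
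2. If x ≤ y coordinatewise, then θ_x ≤ θ_y. Adding a constant to all weights adds it to all thresholds.
3. Let B be an x-minimum basis. If e ∈ B, then x_e ≤ θ_x(e). If e ∉ B, then x_e ≥ θ_x(e), and θ_x(e) is the largest weight of an element of B on the fundamental circuit of e (with max ∅ = −∞).

*Proof.* Part 1 is immediate for loops and coloops. For any other e, the ranks of a set S in N∖e and N/e differ by one if S spans e, and are equal otherwise. The greedy algorithm therefore gives opt(N∖e,x) − opt(N/e,x) = θ_x(e). Now use

$$\mathrm{opt}(N,x)=\min\{\mathrm{opt}(N\setminus e,x),\ x_e+\mathrm{opt}(N/e,x)\}.$$

Part 2 follows from the definition. The inequalities in part 3 follow from part 1. Its last claim holds because, for every λ, the elements of B of weight at most λ span all elements of weight at most λ. ∎

We also use *symmetric exchange* [7]: if B and T are bases and e ∈ B∖T, then some f ∈ T∖B makes both B−e+f and T−f+e bases.

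Finally, if τ is the r-th largest of the numbers d₁, d₂, …, then

$$\text{the sum of the $r$ largest }d_i\ =\ r\tau+\sum_i(d_i-\tau)^+.\tag{2}$$

## 3. Random order

**Algorithm GFtP** [1]. Maintain a basis T of N, initially T₀. When e arrives:

- If e ∈ T, accept e and remove it from T.
- If e ∉ T and w_e ≤ θ_p(e), accept e. Among the elements of T on its fundamental circuit, remove one of largest predicted weight.
- Otherwise reject e.

By Lemma 5, T remains a p-minimum basis of N. Indeed, in the second case both p(T) and opt(N,p) fall by θ_p(e), and the other two cases are immediate. Our T is the unseen part of the tree maintained in [1], so by Lemma 5(3) this is the same algorithm.

We treat additive and relative errors together. Let φ(x) = βx+τ, where 0 < β ≤ 1, and assume that φ(p_e) ≥ p_e for all e. Define

$$v_e=\min\{\varphi(p_e),\ \max\{p_e,\varphi(w_e)\}\},\qquad s_e=(w_e-\varphi(p_e))^+.\tag{3}$$

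These quantities are used only in the analysis. They satisfy

$$p_e\le v_e\le\varphi(p_e),\qquad w_e\le v_e+s_e.\tag{4}$$

For the last inequality, note that v_e = φ(p_e) if w_e ≥ p_e, and that w_e < p_e ≤ v_e otherwise.

**Proposition 6.** In random order, GFtP satisfies 𝔼[ALG] ≤ opt(M,v) + s(T₀).

*Proof.* Consider the potential

$$\Psi=w(A)+\mathrm{opt}(N,v)+s(T).$$

It starts at opt(M,v)+s(T₀) and ends at ALG. We show that it is a supermartingale.

Fix the history so far, and let Δ_e be the change in Ψ if e arrives next. The next element is uniform in N, so it suffices to prove Σ_e Δ_e ≤ 0.

Among the v-minimum bases of N, choose B with |B∩T| as large as possible. By Lemma 5, accepting e lowers opt(N,v) by exactly v_e if e ∈ B. Since v ≥ p, accepting any e lowers it by at least min{p_e, θ_p(e)}. The term s(T) never increases. There are four cases.

*Case e ∈ T∩B.* The element is accepted, and Δ_e = w_e − v_e − s_e ≤ 0 by (4).

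*Case e ∉ T∪B.* If e is rejected, B remains optimal and Δ_e = 0. If e is accepted, then w_e ≤ θ_p(e) ≤ p_e, so Δ_e ≤ w_e − θ_p(e) ≤ 0.

*Case e ∈ T∖B.* The element is accepted, and p_e ≤ θ_p(e). Hence

$$\Delta_e\le w_e-p_e-s_e\le\varphi(p_e)-p_e.\tag{5}$$

*Case e ∈ B∖T.* Take f ∈ T∖B by symmetric exchange. The basis B−e+f shares more elements with T than B does, so v_e < v_f. Since f lies on the fundamental circuit of e with respect to T, we have p_f ≤ θ_p(e) ≤ p_e. Therefore

$$v_e<v_f\le\varphi(p_f)\le\varphi(\theta_p(e))\le\varphi(p_e).$$

Because v_e < φ(p_e), definition (3) gives φ(w_e) ≤ v_e. Thus φ(w_e) < φ(θ_p(e)), so w_e < θ_p(e) and GFtP accepts e. Consequently

$$\Delta_e\le w_e-v_e\le w_e-\varphi(w_e).\tag{6}$$

The sets T∖B and B∖T have equal size. Summing (5) and (6) therefore gives

$$\sum_e\Delta_e\le(1-\beta)\bigl(w(B\setminus T)-p(T\setminus B)\bigr).$$

By the minimality of B,

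$$\sum_{e\in B\setminus T}\varphi(w_e)\le v(B\setminus T)\le v(T\setminus B)\le\sum_{f\in T\setminus B}\varphi(p_f).$$

Since φ is affine and increasing, w(B∖T) ≤ p(T∖B). Hence Σ_e Δ_e ≤ 0. ∎

**Proof of the upper bound in Theorem 1.** Take φ(x) = x+τ with τ ≥ 0. Then v_e ≤ max{p_e, w_e+τ}, so

$$\mathrm{opt}(M,v)\le v(O)\le\mathrm{OPT}+r\tau+\sum_{e\in O}(p_e-w_e-\tau)^+.\tag{7}$$

Proposition 6 gives

$$\mathbb E[\mathrm{ALG}]-\mathrm{OPT}\le r\tau+\sum_{e\in O}(p_e-w_e-\tau)^++\sum_{e\in T_0}(w_e-p_e-\tau)^+.$$

Let τ be the r-th largest of the 2r numbers that define η°. By (2), the right side equals η°. ∎

**Proof of Theorem 4.** The first claim is trivial for ρ ≥ 1, so assume ρ < 1. Run GFtP on w′ = −w and p′ = −p, and take φ(x) = (1−ρ)x. Since p′_e < 0, we have φ(p′_e) ≥ p′_e.

By the definition of ρ, (1−ρ)w_e ≤ p_e ≤ (1+ρ)w_e. The left inequality gives p′_e ≤ φ(w′_e), so v_e ≤ (1−ρ)w′_e. The right inequality gives w_e ≥ (1−ρ)p_e, so s_e = 0. Proposition 6 now shows that the expected accepted value is at least 1−ρ times the maximum.

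For the second claim, run the algorithm of [2] with probability δ, and GFtP otherwise. Then use (1) and the inequality (1−ρ)/(1+ρ) ≥ 1−2ρ. ∎

## 4. Adversarial order with known accuracy

Assume first that |w_e−p_e| ≤ 1/2 for all e.

**Algorithm Round.** Draw a single U uniformly from [0,1), and set

$$q_e=\lfloor p_e+U\rfloor+\tfrac12,\qquad k_e=\lfloor w_e+U+\tfrac12\rfloor .$$

The vector q is known at the start, and k_e becomes known when e arrives. Accept e if and only if k_e < θ_q(e) in the remaining matroid.

**Proposition 7.** For every U and every arrival order, Round outputs a k-minimum basis. Let a₁ ≤ … ≤ a_r be the true weights of its output, and let o₁ ≤ … ≤ o_r be those of O. Then

$$a_i\le o_i+U_i\qquad(i=1,\dots,r),$$

where each U_i is uniformly distributed on (0,1].

*Proof.* The rule rejects loops and accepts coloops, so the output is a basis.

Since w_e+1/2 lies in [p_e, p_e+1], we have k_e = q_e ± 1/2. By Lemma 5(2),

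$$\theta_q(e)-\tfrac12\le\theta_k(e)\le\theta_q(e)+\tfrac12 .$$

Now k_e is an integer, whereas a finite θ_q(e) is an integer plus 1/2. This has two consequences.

- If e is accepted, then k_e ≤ θ_q(e)−1/2 ≤ θ_k(e). So opt(N,k) falls by exactly k_e.
- If e is rejected, then k_e ≥ θ_q(e)+1/2 ≥ θ_k(e). So opt(N,k) is unchanged.

Thus k(A)+opt(N,k) is constant, and the output is k-minimum.

The rounded weight is a nondecreasing function of the true weight, so O is also k-minimum. All minimum bases of a matroid have the same sorted list of weights. Hence

$$\lfloor a_i+U+\tfrac12\rfloor=\lfloor o_i+U+\tfrac12\rfloor .$$

Let U_i be one minus the fractional part of o_i+U+1/2. Then a_i ≤ o_i+U_i, and U_i is uniform because o_i does not depend on U. ∎

The proposition controls every order statistic of the output, including its bottleneck weight. It also holds if the arrival order is chosen with knowledge of U.

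**Proof of the upper bounds in Theorem 2.**

(a) For τ = 0, use FtP. It satisfies

$$w(T_0)-w(O)\le\sum_{e\in T_0\setminus O}(w_e-p_e)+\sum_{e\in O\setminus T_0}(p_e-w_e)\le\sum_{e\in E}|w_e-p_e|.$$

For τ > 0, let w̃_e be the point of [p_e−τ, p_e+τ] nearest to w_e. Run Round on w̃/(2τ) with predictions p/(2τ). Since 𝔼[U_i] = 1/2, its output A satisfies

$$\mathbb E[\tilde w(A)]\le\mathrm{opt}(M,\tilde w)+r\tau\le\tilde w(O)+r\tau.$$

Moreover,

$$w(A)\le\tilde w(A)+\sum_{e\in E}(w_e-p_e-\tau)^+,\qquad \tilde w(O)\le w(O)+\sum_{e\in E}(p_e-w_e-\tau)^+.$$

Combining these proves the bound. For τ = τ\*, it equals OPT+η by (2).

(b) Run Round on the weights log_μ w_e with predictions log_μ p_e + 1/2. Taking logarithms does not change which bases are minimum. In terms of the original weights, Proposition 7 gives a_i ≤ o_i μ^{U_i}, and

$$\mathbb E[\mu^{U_i}]=\int_0^1\mu^u\,du=\frac{\mu-1}{\ln\mu}.$$

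For the deterministic bound, FtP satisfies w(T₀) ≤ μp(T₀) ≤ μp(O) ≤ μ·OPT.

(c) Negate the logarithmic weights and predictions used in (b). The i-th largest accepted weight is then at least μ^{−U_i} times the i-th largest weight of a maximum basis. Finally, 𝔼[μ^{−U_i}] = (1−1/μ)/ln μ. ∎

## 5. Adversarial order with unknown accuracy

Round needs a grid width. The next rule instead uses each element's own error as its scale.

**Algorithm Damp.** When e arrives, let θ = θ_p(e) in the remaining matroid.

1. If w_e ≤ θ, accept.
2. If w_e > θ and p_e ≥ θ, reject.
3. If p_e < θ < w_e, accept with probability (θ−p_e)/(w_e−p_e).

Coloops fall under case 1 and loops under case 2, so the output is a basis.

For the analysis, fix any τ ≥ 0 and define v and s by (3) with φ(x) = x+τ.

**Proposition 8.** For every arrival order, Damp satisfies

$$\mathbb E[\mathrm{ALG}]\le2\,\mathrm{opt}(M,v)-\mathrm{opt}(M,p)+s(E).$$

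*Proof.* Let s(N) be the sum of s_e over the elements that have not arrived. It suffices to show that

$$\Psi=w(A)+2\,\mathrm{opt}(N,v)-\mathrm{opt}(N,p)+s(N)$$

is a supermartingale. Let e be the arriving element. Since p ≤ v ≤ p+τ, we have θ ≤ θ_v(e) ≤ θ+τ.

*Case 1.* Put m = min{v_e, θ_v(e)}. Then m ≥ min{p_e, θ}. Also m ≥ w_e−s_e, by (4) and because w_e ≤ θ. The change in Ψ is

$$w_e-2m+\min\{p_e,\theta\}-s_e\le0.$$

*Case 2.* Here v_e ≥ min{p_e,w_e}+τ ≥ θ+τ ≥ θ_v(e). Deleting e changes neither optimum, so Ψ does not increase.

*Case 3.* Put

$$a=w_e-p_e,\qquad d=\theta-p_e,\qquad y=\theta_v(e)-p_e.$$

Then 0 < d < a and d ≤ y ≤ d+τ. Also v_e = p_e+τ and s_e = (a−τ)⁺.

The term s(N) falls by s_e. By Lemma 5(1), the rest of Ψ changes by a−2min{τ,y} on acceptance, and by 2(y−τ)⁺−d on rejection. Acceptance has probability d/a, so the expected change D of the rest satisfies

$$aD=d^2-2d\min\{\tau,y\}+2(a-d)(y-\tau)^+.$$

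If y ≤ τ, then aD = d²−2dy ≤ 0. If y > τ, we use y−τ ≤ d to obtain

$$aD\le2d(a-\tau)-d^2\le2ds_e-d^2\le s_e^2\le a s_e.$$

In both cases D ≤ s_e, as required. ∎

**Proof of the upper bound in Theorem 3.** Flip one fair coin at the start, and run either Damp or FtP. The cost of FtP satisfies

$$w(T_0)\le\mathrm{opt}(M,p)+r\tau+s(E).$$

Averaging this with Proposition 8 cancels opt(M,p). By (7),

$$\mathbb E[\mathrm{ALG}]\le\mathrm{opt}(M,v)+\frac{r\tau}2+s(E)\le\mathrm{OPT}+\frac{3r\tau}2+\sum_{e\in E}(|w_e-p_e|-\tau)^+.$$

The algorithm does not depend on τ, so we may take τ = τ\*. By (2), the right side is then OPT + η + rτ\*/2, which is at most OPT + 3η/2. ∎

## 6. Lower bounds

### 6.1 The lower bounds in Theorem 1

Fix δ ∈ (0,1). Take an edge uv whose prediction and weight are both δ. Add ℓ vertices, and give the i-th of them two edges:

- an edge f_i to u, with prediction 2 and weight 3;
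- an edge g_i to v, with prediction 2+δ and weight 1.

Then T₀ consists of uv and the edges f_i. We have OPT = ℓ+δ and η° ≤ η ≤ (ℓ+1)(1+δ).

Let an algorithm guarantee OPT + cη° for some finite c. We claim that, almost surely, it accepts f_i whenever f_i arrives before g_i.

Suppose instead that with positive probability f_i arrives first and is rejected. Change the weight of g_i to a large number K. The event keeps its probability, because it is decided before g_i is seen. On this event the algorithm must accept g_i, so its expected cost is unbounded as K grows. But g_i now lies outside T₀∪O, so OPT and η° stay bounded. This contradiction proves the claim.

In random order, the claim gives 𝔼[ALG] ≥ 2ℓ. If all the f_i arrive first, it gives 𝔼[ALG] ≥ 3ℓ. Letting ℓ → ∞ and δ → 0 yields c ≥ 1 and c ≥ 2, respectively.

The same instance shows that GFtP has random-order slope at least 1 with respect to η, as proved in [1]. ∎

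### 6.2 A distribution on which all online choices cost the same

Let [l_j,h_j] be finitely many nondegenerate intervals that all contain a point b. Let X be a Brownian motion started at b, and let σ_j be the first time at which X equals l_j or h_j. Give item j the weight X(σ_j). Present the items in order of σ_j, breaking ties by index. This distribution on inputs has finite support.

**Lemma 9.** Item j has weight l_j with probability (h_j−b)/(h_j−l_j). If an online algorithm always accepts at least one item, then the first item it accepts has expected weight b.

*Proof.* Until time max_j σ_j, which is almost surely finite, X is a bounded martingale. Optional stopping at σ_j gives the first claim.

Condition on the algorithm's coins. Everything it has seen when item j arrives is determined by X up to time σ_j. Hence the time σ_j of its first accepted item is a stopping time. Optional stopping gives the second claim. ∎

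To obtain a simple graph, take one *hub* vertex for each interval. Join the hubs by a path whose edges have prediction and weight 1. Add ℓ further vertices, each joined to all hubs. We call the edges at such a vertex a *star*.

Present the path first. Then present the stars one after another, each as an independent copy of the distribution above. All weights below are positive, and every spanning tree contains an edge of each star. Let Y be the minimum weight in a star. Lemma 9, applied conditionally on the earlier stars, gives

$$\mathbb E[\mathrm{ALG}]\ge\ell b,\qquad\mathbb E[\mathrm{OPT}]\le\ell\,\mathbb E[Y]+O(1),\qquad r=\ell+O(1).\tag{8}$$

The O(1) terms depend only on the number of hubs.

In each application, the left endpoints are k+1 equally spaced points of a given range, including its ends. The function x ↦ Pr[Y ≤ x] is monotone, so lower bounds at these points give the integrals below up to o(1) as k → ∞. We first let ℓ → ∞ and then k → ∞. A guarantee that holds on every input also holds on average, so (8) applies to it.

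### 6.3 The lower bounds in Theorem 2

**(a)** Take b = 3 and the intervals [x,x+2] for x in [1,3], with predictions x+1. Every star edge has error exactly 1. Thus τ\* = 1 and η = r on every input, and being given τ\* reveals nothing.

We have 1 ≤ Y ≤ 3. At each left endpoint x, Lemma 9 gives Pr[Y ≤ x] ≥ (x−1)/2. Therefore

$$\mathbb E[Y]\le3-\int_1^3\frac{x-1}{2}\,dx+o(1)=2+o(1).$$

By (8), the slope is at least 1.

**(b)** Take b = 1 and the intervals [x,μx] for x in [1/μ,1], with predictions x. Then 1/μ ≤ Y ≤ 1, and Lemma 9 gives

$$\mathbb E[Y]\le1-\int_{1/\mu}^1\frac{\mu x-1}{(\mu-1)x}\,dx+o(1)=\frac{\ln\mu}{\mu-1}+o(1).$$

By (8), the randomized ratio is at least (μ−1)/ln μ.

For deterministic algorithms we adapt the adversary of [1]. In each star, give edge j the interval [μ^{j/k}, μ^{1+j/k}], for j = 0,…,k. Present the edges in this order. Use upper endpoints as weights until the algorithm accepts an edge j, and lower endpoints afterwards.

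If j < k, the accepted edge costs μ^{1−1/k} times as much as edge j+1. If j = k, it costs μ times as much as edge 0. Letting ℓ → ∞ and then k → ∞ gives ratio μ.

**(c)** Use a single copy of the Brownian distribution from (b), as a matroid of rank one. By Lemma 9, every algorithm obtains expected value at most 1. The maximum weight is at least 1, and the item with interval [x,μx] has weight μx with probability (1−x)/((μ−1)x). So the expected maximum is at least

$$1+\int_{1/\mu}^1\frac{1-x}{(\mu-1)x}\,\mu\,dx-o(1)=\frac{\ln\mu}{1-1/\mu}-o(1).$$

This completes the proof of Theorem 2. ∎

### 6.4 The lower bound in Theorem 3

Take b = 3 and the intervals [x,x+2] for x in [1,2], with predictions x+1. The smallest prediction in each star is 2. Add one more hub to the path, and give each star a *special* edge to it, with prediction and weight 2+1/k. Present the path and all special edges first.

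Up to this point, the input is consistent with all predictions being exact. In that case η = 0, so an algorithm with finite slope must be optimal with probability one. No minimum spanning tree for the predicted weights contains a special edge. Hence the algorithm rejects all special edges with probability one.

Now present the remaining star edges as in Section 6.2. Then 𝔼[ALG] ≥ 3ℓ and η ≤ r. The optimum may use the special edges, so the minimum weight Y in a star satisfies

$$\mathbb E[Y]\le2+\frac1k-\int_1^2\frac{x-1}2\,dx+o(1)=\frac74+o(1).$$

The slope is therefore at least 3 − 7/4 = 5/4. ∎

## 7. Limits and open questions

These improvements do not extend to arbitrary feasibility constraints. Suppose the algorithm must accept exactly the edges of one of many internally disjoint s–t paths, each with r edges. Let every prediction be 2. Let each weight independently be 1 with probability δ, and 3 otherwise, so that η = r.

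The algorithm must commit to a path when the first edge of that path arrives. Hence 𝔼[ALG] ≥ (r−1)(3−2δ), while 𝔼[OPT] tends to r as the number of paths grows. So for shortest paths, slope 2 is optimal even with randomization, random order and known accuracy together.

We leave two questions open. The first is the exact slope in Theorem 3, which lies in [5/4, 3/2]. The second is the best random-order slope with respect to η. Theorem 1 determines the slope of GFtP and proves that GFtP is optimal for the local error η°, but it does not exclude a smaller slope for η by another algorithm.
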